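# A short proof of the generic Morse–Smale theorem for cyclic negative feedback systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Zhou proved that a generic bidirectional cyclic negative feedback system is Kupka–Smale, and that a generic dissipative one is Morse–Smale. We give a short, finite-dimensional proof of these theorems and of their automatic transversality theorem, under the same $C^1$ hypotheses. Only textbook results are quoted.

## 1. Introduction

### Setting and statement

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be nonempty, open and convex. Coordinate indices are read modulo $n$. Put $\epsilon_j=1$ for $1\le j<n$ and $\epsilon_n=-1$.

A matrix $A$ is *cyclic tridiagonal* if $A_{jl}=0$ for $l\notin\{j-1,j,j+1\}$. Let $\mathcal M$ be the set of such matrices with
$$\beta_j^+:=\epsilon_jA_{j,j+1}\ge0,\qquad \beta_j^-:=\epsilon_jA_{j+1,j}\ge0,\qquad \prod_j\beta_j^++\prod_j\beta_j^->0 .$$
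Let $\mathcal C$ be the separable Fréchet space of $C^1$ vector fields on $\Omega$ with cyclic tridiagonal Jacobian, in the compact-open $C^1$ topology. The *bidirectional cyclic negative feedback systems* are the fields in
$$\mathcal L=\{f\in\mathcal C: Df(x)\in\mathcal M\text{ for all }x\in\Omega\}.$$
For each closed ball $\overline B(a,R)\subset\Omega$ put
$$\mathcal D_{a,R}=\{f\in\mathcal L:\langle f(x),x-a\rangle<0\text{ whenever }|x-a|\ge R\}.$$
The *dissipative class* $\mathcal L_d$ is the union of the sets $\mathcal D_{a,R}$.

Write $\phi^t=\phi_f^t$ for the local flow of $f$. A *critical element* is an equilibrium or a periodic orbit. For a hyperbolic critical element $\gamma$, put
$$i(\gamma)=\operatorname{codim}W^s(\gamma),\qquad d(\gamma)=\dim W^u(\gamma),\qquad \rho(\gamma)=i(\gamma)+d(\gamma).$$
Thus $i$ is the Morse index, $d=i$ for an equilibrium, and $d=i+1$ for a periodic orbit. A *connection* from $\gamma^-$ to $\gamma^+$ is an orbit in $W^u(\gamma^-)\cap W^s(\gamma^+)$ that is not itself a critical element. We allow $\gamma^-=\gamma^+$.

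A field is *Kupka–Smale* if all its critical elements are hyperbolic and all their stable and unstable manifolds are transverse. It is *Morse–Smale* if, in addition, it has finitely many critical elements and their union is the nonwandering set.

**Theorem.**

* **(A)** Let $\gamma^\pm$ be hyperbolic critical elements of $f\in\mathcal L$. Unless they are both equilibria with the same odd Morse index, $W^u(\gamma^-)$ and $W^s(\gamma^+)$ are transverse.
* **(B)** A Kupka–Smale field in $\mathcal L$ has no homoclinic orbit and no connection between equilibria of equal index. A Kupka–Smale field in $\mathcal L_d$ is Morse–Smale.
* **(C)** There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal L$, consisting of Kupka–Smale fields, such that $\mathcal G\cap\mathcal L_d$ is dense in $\mathcal L_d$.

In particular, $\mathcal L_d$ contains a dense $G_\delta$ set of Morse–Smale fields.

### Previous work

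This result is due to Cheng and Zhou [CZ], and the statement contains all four of their main results, Theorems 1.1–1.4. Theirs is the only proof I know of. Their separate Theorem 4.1, on perturbations outside $\mathcal L$, plays no part in these results and is not treated here.

For unidirectional systems, Mallet-Paret and Smith [MS] proved the Poincaré–Bendixson theorem, and Wang and Zhou [WZ] proved automatic transversality. For positive feedback, transversality results are due to Fusco and Oliva [FO], and the generic Morse–Smale property to Percie du Sert [PS]. The analogues for parabolic equations on the circle are due to Czaja and Rocha [CR] and to Joly and Raugel [JR]. Recently, Cheng, Zhang and Zhou [CZZ] embedded each component of the Birkhoff center of a dissipative cyclic feedback system in the plane.

### What is new

The contribution is the proof, which has three main simplifications.

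1. **One index inequality controls all connections.** If there is a connection from $\gamma^-$ to $\gamma^+$, then each of the intervals $[i(\gamma^+),i(\gamma^-)]$ and $[d(\gamma^+),d(\gamma^-)]$ contains an odd integer. This gives transversality, the strict decrease of $\rho$ (the rank used in [CZ]), and the absence of homoclinic orbits. It replaces the case analyses, strong stable fibres and horseshoe argument of [CZ].

2. **Limit sets need not be classified.** We show only that recurrent points are stationary or periodic. One minimal-counterexample argument then identifies the nonwandering set and proves finiteness. The proof in [CZ] quotes a Poincaré–Bendixson theorem for 2-cooperative systems and Tereščák's bi-Lipschitz embedding theory. We use neither.

3. **Genericity needs only Sard's theorem for $C^1$ maps $\mathbb R^n\to\mathbb R^n$.** The same construction of $n$ bump functions handles periodic orbits and connections. We need no smoothing, period bounds, adjoint equations, exponential dichotomies, Fredholm operators or Sard–Smale theorem.

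The linear facts in Section 2 are known, but we prove them in full. We follow the total positivity method of Gantmacher–Krein [GK] and Schwarz [S], which has been applied to feedback systems in [BSZM, MN, WM].

### Tools

We use the theorems of Perron, Baire and Jordan, the equidimensional $C^1$ Sard theorem, basic ODE theory, and the stable manifold theorem in the following two forms (see [PM, Chapters 2–3]).

**(S1)** Let $\gamma$ be a hyperbolic critical element and $p\in\gamma$. Let $M=D\phi^T(p)$, where $T$ is the minimal period, or $T=1$ for an equilibrium. Split $\mathbb R^n=E^u\oplus E^c\oplus E^s$ according to the eigenvalues of $M$ of modulus $>1$, $=1$ and $<1$. The local manifolds $W^s_{\rm loc}$ and $W^u_{\rm loc}$ are embedded $C^1$ manifolds, tangent at $p$ to $E^c\oplus E^s$ and $E^u\oplus E^c$ respectively. If $U$ is a small enough neighbourhood of $\gamma$, then every forward (backward) half-orbit in $\overline U$ lies in $W^s_{\rm loc}$ (in $W^u_{\rm loc}$), and $\gamma$ is the only complete orbit in $\overline U$.

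**(S2)** Let $p$ be a hyperbolic equilibrium of $f$, and let $B$ be a small enough closed ball centred at $p$. For all $g$ that are $C^1$-close to $f$ on $B$ and all small $\eta\in E^s$, exactly one point $\psi_g(\eta)$ of $p+\eta+E^u$ has its forward $g$-orbit in $B$. Both $\psi_g(\eta)$ and $D_\eta\psi_g(\eta)$ are continuous in $(g,\eta)$. The same holds in backward time with $E^s$ and $E^u$ exchanged. (This is the uniform contraction principle applied to Perron's integral equation.)

## 2. Sign changes

If $v\in\mathbb R^n$ has no zero coordinate, let $N(v)$ be the number of sign changes in the list $v_1,\dots,v_n,-v_1$. It is odd and at most $n$. For any $v\neq0$, let $\underline N(v)$ and $\overline N(v)$ be the least and greatest values obtained by assigning signs to the zero coordinates.

Both functions are invariant under nonzero scalar multiplication. The function $\underline N$ is lower semicontinuous and $\overline N$ is upper semicontinuous. An inequality for them "on a subspace" refers to its nonzero vectors.

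Put $\pi_jv=(v_j,v_{j+1})$. Then
$$\pi_jv=0\quad\Longrightarrow\quad\underline N(v)<\overline N(v).\tag{1}$$
Indeed, the signs of $v_j$ and $v_{j+1}$ affect three adjacent pairs. We can choose them so that the first two pairs both count as changes, or so that neither does.

In this section $A(t)\in\mathcal M$ is continuous, and $S(t,s)$ is the solution operator of $\dot v=A(t)v$. Call a $k$-dimensional subspace *nonnegative* (*positive*) if it has a basis whose $k\times k$ minors are all $\ge0$ (all $>0$).

**Lemma 1.** Let $k$ be even, with $0<k<n$.

* (a) For $t>s$, all entries of $\Lambda^kS(t,s)$ are positive. Hence $S(t,s)$ maps nonnegative $k$-planes to positive ones.
* (b) If $\underline N(v)<k$, then $v$ lies in a nonnegative $k$-plane.
* (c) On a positive $k$-plane, $\overline N<k$.

*Proof.* (a) Take $k$ solutions as columns, and let $\Delta_J$ be the minor with row set $J$. Differentiating row by row gives
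$$\dot\Delta_J=\Big(\sum_{j\in J}A_{jj}\Big)\Delta_J+\sum_{j\in J,\ l\notin J}|A_{jl}|\,\Delta_{(J\setminus\{j\})\cup\{l\}} .$$
The rows need reordering only when $\{j,l\}=\{1,n\}$, and then the factor $(-1)^{k-1}=-1$ cancels the sign of the corner entry. So this linear system is cooperative.

One of the families $(\beta_j^+)$, $(\beta_j^-)$ is positive throughout a short interval starting at $s$. Any $k$-subset of the cycle can be turned into any other by moving elements one at a time to vacant neighbouring places, always in one prescribed direction. The system is therefore irreducible on that interval. Hence a nonzero nonnegative vector $(\Delta_J(s))$ becomes positive at once, and it stays positive.

(b) Cut $\{1,\dots,n\}$ into $k$ nonempty intervals, on each of which $v\ge0$ or $v\le0$. For each interval take the vector with coordinates $|v_j|$ there and $0$ elsewhere. If this vector is zero, take a coordinate vector from the interval instead. These $k$ vectors span a nonnegative plane containing $v$.

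(c) Suppose that $v\ne0$ lies in the plane and $\overline N(v)>k$. Then there are $j_0<\dots<j_k$ such that the numbers $(-1)^rv_{j_r}$ are all $\ge0$ or all $\le0$. Adjoin $v$ to a positive basis and expand the vanishing minor with rows $J=\{j_0,\dots,j_k\}$:
$$\sum_r(-1)^rv_{j_r}\Delta_{J\setminus\{j_r\}}=0 .$$
Thus every $v_{j_r}$ is zero. Since $\Delta_{J\setminus\{j_0\}}\ne0$, this forces $v=0$, a contradiction. ∎

**Lemma 2.** Every nonzero solution of $\dot v=A(t)v$ satisfies $\overline N(v(t))\le\underline N(v(s))$ for $s<t$.

*Proof.* Put $k=\underline N(v(s))+1$, which is even. If $k<n$, apply parts (b), (a) and (c) of Lemma 1 in turn. If $k\ge n$, use that $\overline N$ is odd and at most $n$. ∎

**Lemma 3.** Let $M=S(t,s)$ with $t>s$. List its eigenvalues, with multiplicity, so that $|\mu_1|\ge\dots\ge|\mu_n|$. When $|\mu_r|>|\mu_{r+1}|$ or $r\in\{0,n\}$, write $\mathbb R^n=E_r\oplus F_r$ for the spectral splitting in which $E_r$ belongs to $\mu_1,\dots,\mu_r$.

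* (a) This splitting exists for every even $r\le n$.
* (b) Whenever it exists, $\overline N\le r$ on $E_r$ and $\underline N\ge r$ on $F_r$.
* (c) If $1$ is an algebraically simple eigenvalue, then no other eigenvalue has modulus $1$.

*Proof.* Let $k$ be even, with $0<k<n$. The eigenvalues of the positive matrix $\Lambda^kM$ are the products of $k$ of the $\mu_j$. By Perron's theorem, $\mu_1\cdots\mu_k$ is positive and strictly dominates the other products in modulus. In particular $|\mu_k|>|\mu_{k+1}|$, which proves (a).

The Perron eigenline is $\Lambda^kE_k$. So $E_k$ is a positive plane, and $\overline N<k$ on it. Perron's theorem also gives $M^mP\to E_k$ as $m\to\infty$, for every nonnegative $k$-plane $P$. Since $F_k$ is invariant and complementary to $E_k$, it follows that $P\cap F_k=0$. By Lemma 1(b), $\underline N>k$ on $F_k$.

This proves (b) for even $r$ with $0<r<n$. The cases $r=0,n$ are trivial. For odd $r<n$, use $E_r\subset E_{r+1}$ and $F_r\subset F_{r-1}$.

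Finally, $\det M>0$, so $\mu_1\cdots\mu_k>0$ for all even $k\le n$. Hence each pair $\{\mu_{k-1},\mu_k\}$ has positive product. By (a), a second eigenvalue of modulus $1$ would be paired with the eigenvalue $1$, and would therefore equal $1$. This proves (c). ∎

## 3. Chords and automatic transversality

Fix $f\in\mathcal L$. Section 2 applies to the variational equation along any solution $u$, and so to $\dot u$. It also applies to the difference of two solutions $u,w$, which solves $\dot v=A(t)v$ with
$$A(t)=\int_0^1Df\big(w(t)+\theta(u(t)-w(t))\big)\,d\theta .$$
This matrix is in $\mathcal M$, because one of the families $(\beta^+_j)$, $(\beta^-_j)$ of the integrand is positive for all $\theta$ near $0$.

A *chord* of a set is the difference of two distinct points of the set.

**Lemma 4.** On the chords of a periodic orbit, $\underline N$ and $\overline N$ equal one and the same constant. In particular, each $\pi_j$ is injective on the orbit.

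*Proof.* A chord evolves periodically, so Lemma 2 gives $\overline N=\underline N$ on it. By semicontinuity, the common value is locally constant on the set of ordered pairs of distinct points of the orbit. This set is connected. Injectivity follows from (1). ∎

**Lemma 5.** Let $\gamma$ be a hyperbolic critical element, with $i=i(\gamma)$ and $d=d(\gamma)$.

* (s) Every chord of $W^s(\gamma)$ has $\underline N\ge i$. Every orbit in $W^s(\gamma)\setminus\gamma$ has some chord with $\underline N\ge d$.
* (u) Every chord of $W^u(\gamma)$ has $\overline N\le d$. Every orbit in $W^u(\gamma)\setminus\gamma$ has some chord with $\overline N\le i$.

*Proof.* By Lemma 3(b), at each point of $\gamma$ we have
$$\underline N\ge i\ \text{ on }E^c\oplus E^s,\qquad \underline N\ge d\ \text{ on }E^s.$$

Let $x\ne y$ lie in $W^s(\gamma)$. Choose $t_m\to\infty$ so that $\phi^{t_m}x\to p\in\gamma$, $\phi^{t_m}y\to q\in\gamma$, and the normalized differences converge to a unit vector $w$. Lemma 2 and semicontinuity give $\underline N(x-y)\ge\underline N(w)$.

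If $p=q$, then $w$ is tangent to the $C^1$ manifold $W^s_{\rm loc}$, so $\underline N(w)\ge i$. If $p\ne q$, then $w$ is parallel to a chord of $\gamma$. The directions of short chords at $p$ tend to that of $f(p)\in E^c$, so Lemma 4 gives $\underline N(w)\ge\underline N(f(p))\ge i$. This proves the first claim of (s).

For an equilibrium, $d=i$ and the second claim follows. If $\gamma$ is periodic, fix $p\in\gamma$. The hyperplane $p+(E^u\oplus E^s)$ is transverse to the flow at $p$, so an orbit in $W^s(\gamma)\setminus\gamma$ meets it in distinct points $x_m\to p$ of $W^s_{\rm loc}$. Every limit direction of $x_{m+1}-x_m$ lies in
$$(E^c\oplus E^s)\cap(E^u\oplus E^s)=E^s .$$
Hence $\underline N(x_{m+1}-x_m)\ge d$ for some $m$.

Part (u) is the same argument with $t_m\to-\infty$ and the inequalities reversed. It uses $\overline N\le d$ on $E^u\oplus E^c$ and $\overline N\le i$ on $E^u$. ∎

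Call a connection *exceptional* if its ends are hyperbolic equilibria with the same odd index.

**Proposition 6.** Consider a connection between hyperbolic critical elements $\gamma^-$ and $\gamma^+$. If it is exceptional, then each $\pi_j$ is injective on it. Otherwise $\rho(\gamma^-)>\rho(\gamma^+)$, and $W^u(\gamma^-)$ is transverse to $W^s(\gamma^+)$ along it.

*Proof.* Write $i^\pm=i(\gamma^\pm)$ and $d^\pm=d(\gamma^\pm)$. By Lemma 5, every chord of the connection satisfies
$$i^+\le\underline N\le\overline N\le d^- .$$
In the exceptional case $i^+=d^-$, so (1) gives injectivity.

Lemma 5 also provides one chord with $\overline N\le i^-$ and one with $\underline N\ge d^+$. Therefore
$$\text{each of the intervals }[i^+,i^-]\text{ and }[d^+,d^-]\text{ contains an odd integer.}\tag{2}$$
In particular $\rho(\gamma^-)\ge\rho(\gamma^+)$. If equality holds, then $i^+=i^-$ is odd and $d^+=d^-$ is odd. Since $d-i\in\{0,1\}$, the connection is then exceptional.

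For a non-exceptional connection we thus have $2d^-\ge\rho(\gamma^-)>\rho(\gamma^+)\ge2i^+$. So there is an even $k$ with $i^+\le k\le d^-$. We finish with the complementary subspace argument of [FO].

Let $x$ lie on the connection. At a point $p\in\gamma^-$, the space $T_pW^u(\gamma^-)$ contains the $k$-plane $E_k$, on which $\overline N<k$. This is an open condition on $k$-planes, and the backward orbit of $x$ accumulates at $p$ inside $W^u_{\rm loc}$. So the tangent space of $W^u(\gamma^-)$ contains a $k$-plane with $\overline N<k$ at some point of this backward orbit. By Lemma 2, the linearized flow carries it to a $k$-plane in $T_xW^u(\gamma^-)$ on which $\overline N<k$.

In the same way, start from $F_k$ at $\gamma^+$ and flow backward. This gives an $(n-k)$-plane in $T_xW^s(\gamma^+)$ on which $\underline N>k$. The two planes meet only in $0$, so they span $\mathbb R^n$. ∎

The manifolds $W^u(\gamma)$ and $W^s(\gamma)$ are transverse along $\gamma$ itself by (S1). So Proposition 6 proves **(A)**.

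An exceptional connection is never transverse: the two tangent spaces have complementary dimensions and both contain $f(x)\ne0$. Hence

> **(KS)** A field in $\mathcal L$ is Kupka–Smale if and only if all its critical elements are hyperbolic and it has no exceptional connection.

For such a field, $\rho$ strictly decreases along every connection. This proves the first sentence of **(B)**.

## 4. Kupka–Smale implies Morse–Smale

The next lemma combines the planar projection of [MS] with Bendixson's classical argument.

**Lemma 7.** Let $f\in\mathcal L$. If the forward orbit of $x$ has compact closure in $\Omega$ and $x\in\omega(x)$, then $x$ lies on a critical element.

*Proof.* Suppose not. Then $u(t)=\phi^tx$ is an injective curve, dense in the compact invariant set $K=\omega(x)$. Choose $t_m\to\infty$ with $u(t_m)\to x$.

Let $v(t)$ be either $\dot u(t)$ or $u(t+r)-u(t+r')$ with $r\ne r'$. Then $v(s+t_m)\to v(s)$ for every $s$. For any $s,t$ and large $m$, semicontinuity and Lemma 2 give
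$$\underline N(v(s))\le\underline N(v(s+t_m))\le\underline N(v(t)).$$
So $\underline N(v(t))$ is constant in $t$, and it equals $\overline N(v(t))$ by Lemma 2. In particular $\pi_1\dot u(0)\ne0$, by (1).

Next, $\pi_1$ is injective on $K$. Indeed, if distinct $y,z\in K$ had $\pi_1y=\pi_1z$, then (1) and Lemma 2 would give
$$\overline N(\phi^1y-\phi^1z)<\underline N(\phi^{-1}y-\phi^{-1}z).$$
This is an open condition on $(y,z)$. It would therefore hold for some pair $(u(r),u(r'))$, contradicting the constancy just proved.

Thus $c=\pi_1u$ is an injective plane curve, and $u(t)$ is close to $x$ whenever $c(t)$ is close to $c(0)$. Take a short closed segment $I$ centred at $c(0)$ and perpendicular to $\dot c(0)$. Whenever $c$ meets $I$, it does so transversally and in the same direction, which we call upward.

By recurrence, $c$ returns to $I$. Let $\tau>0$ be the first return time, and let $J\subset I$ join $c(0)$ to $c(\tau)$. Then $c([0,\tau])\cup J$ is a Jordan curve. Near $J$ it consists of $J$, an arc leaving one end upward, and an arc reaching the other end from below. Hence, for small $\varepsilon>0$, one complementary component $D^+$ contains $c(\tau+\varepsilon)$ and the points just above the interior of $J$. The other component $D^-$ contains $c(-\varepsilon)$ and the points just below.

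After time $\tau$ the curve $c$ cannot leave $D^+$: it cannot meet $c([0,\tau])$, and it can reach the interior of $J$ only from below. But $c(t_m-\varepsilon)\to c(-\varepsilon)\in D^-$, a contradiction. ∎

**Proof of the second sentence of (B).** Let $f\in\mathcal D_{a,R}$ be Kupka–Smale, and put $B=\overline B(a,R)$. By compactness, $\langle f(x),x-a\rangle<0$ holds for $|x-a|\ge R_0$, for some $R_0<R$. So no orbit crosses a sphere about $a$ of radius $r\ge R_0$ outward. In particular $B$ is forward invariant.

If $|x-a|\ge R$, choose $\tau>0$ and $r\ge R_0$ with $|\phi^\tau x-a|<r<|x-a|$. The same inequalities hold near $x$, so $x$ is wandering. Thus all nonwandering points, and in particular all critical elements, lie in the interior of $B$.

Let $\mathcal K$ be the family of all Hausdorff limits of orbit segments $u_m([0,T_m])\subset B$ with
$$T_m\to\infty,\qquad |u_m(T_m)-u_m(0)|\to0 .$$
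These sets are a simple substitute for Conley's chain transitive sets. They have the following properties.

* *$\mathcal K$ is compact.* By a diagonal argument, it is closed in the compact space of nonempty compact subsets of $B$.
* *Each $K\in\mathcal K$ is invariant.* For fixed $t\ge0$, the distance from $\phi^tu_m(s)$ to $u_m((s+t)\bmod T_m)$ tends to $0$ uniformly in $s\in[0,T_m]$. Hence $\phi^tK=K$.
* *Each nonwandering point lies in a member of $\mathcal K$.* Take a convergent subsequence of returning segments.
* *$\omega(x)\in\mathcal K$ for each $x\in B$.* Take late, long segments of the orbit that begin and end near a fixed point of $\omega(x)$ and pass near all its other points. In particular, all critical elements belong to $\mathcal K$.
* *Each critical element is an isolated point of $\mathcal K$.* This follows from (S1) and invariance.

It is now enough to show that **every member of $\mathcal K$ is a critical element**. For then $\mathcal K$ is compact and discrete, hence finite, and its union is the nonwandering set.

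Suppose otherwise. The members that are not critical elements form a nonempty compact family. Choose one of them, $K$, that is minimal under inclusion, for example by maximizing the continuous function $K\mapsto\int_B\operatorname{dist}(x,K)\,dx$.

For every $y\in K$, the set $\omega(y)\subset K$ is a critical element. If it were not, minimality would give $\omega(y)=K\ni y$, and Lemma 7 would make $K$ a critical element. So $K$ contains critical elements. Let $\gamma\subset K$ be one with least $\rho$.

We find a point of $K$ in $W^u(\gamma)\setminus\gamma$ by the Butler–McGehee argument. Let $K$ be the limit of $u_m([0,T_m])$. After passing to a subsequence, both endpoints tend to a point $p\in K$. There are times $s_m<t_m$ in $[0,T_m]$ and a point $q\in K\setminus\gamma$ with
$$\operatorname{dist}(u_m(s_m),\gamma)\to0,\qquad u_m(t_m)\to q .$$
Indeed, if $p\in\gamma$, take $s_m=0$ and any $q\in K\setminus\gamma$. If $p\notin\gamma$, take $t_m=T_m$ and $q=p$.

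Choose an open neighbourhood $U$ of $\gamma$ as in (S1), with $q\notin\overline U$. Let $\tau_m\in(s_m,t_m)$ be the first time after $s_m$ at which $u_m$ leaves $U$. Since $\gamma$ is invariant, $\tau_m-s_m\to\infty$. So any limit point $y\in K\cap\partial U$ of $u_m(\tau_m)$ has its backward orbit in $\overline U$, and hence $y\in W^u(\gamma)\setminus\gamma$.

The orbit of $y$ is a connection from $\gamma$ to the critical element $\omega(y)\subset K$. Therefore $\rho(\omega(y))<\rho(\gamma)$, contradicting the choice of $\gamma$. ∎

## 5. Genericity

Let $H$ be the space of $h\in\mathcal C$ with $\|h\|:=\sup_\Omega(|h|+\|Dh\|)<\infty$. Call a set $\mathcal F\subset\mathcal C$ *thin* if it is closed and, for every $g\in\mathcal F$, there are $h\in H$ of arbitrarily small norm with $g+h\notin\mathcal F$.

**Proposition 8.** The fields in $\mathcal L$ that are not Kupka–Smale are covered by countably many thin sets $\mathcal F_m$.

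**Proof of (C) from Proposition 8.** Put $\mathcal G=\mathcal L\setminus\bigcup_m\mathcal F_m$. This is a $G_\delta$ subset of $\mathcal L$ consisting of Kupka–Smale fields.

Let $\mathcal X$ be one of the classes $\mathcal D_{a,R}$, or $\mathcal L$ itself; in the latter case put $a=0$ and $R=1$. The set $\mathcal X$ is defined by closed conditions and by strict inequalities on $\sigma$-compact sets. So it is a $G_\delta$ subset of $\mathcal C$, and hence a Baire space.

Let $Q\in\mathcal M$ have all $\beta_j^\pm=1$ and all diagonal entries $-3$, so that $\langle Qv,v\rangle\le-|v|^2$. For $f\in\mathcal X$ and $\mu>0$, put $g(x)=f(x)+\mu Q(x-a)$. Then
$$g+h\in\mathcal X\qquad\text{whenever }\|h\|<\mu\min(1,R).$$
Indeed, every $\beta^\pm_j$ of $D(g+h)$ is at least $\mu-\|h\|>0$, and $\langle\mu Q(x-a)+h(x),x-a\rangle<0$ for $|x-a|\ge R$.

Since $g\to f$ as $\mu\to0$, the complement of a thin set is open and dense in $\mathcal X$. By Baire's theorem, $\mathcal G\cap\mathcal X$ is dense in $\mathcal X$. As this holds for every $\mathcal D_{a,R}$, the set $\mathcal G\cap\mathcal L_d$ is dense in their union $\mathcal L_d$. ∎

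It remains to prove Proposition 8. As in the classical Kupka–Smale theorem [P], we combine localized perturbations with Sard's theorem. Write $\partial_h$ for the derivative with respect to the vector field in the direction $h$, and $\mathbf e_j$ for the coordinate vectors.

**Lemma 9.** Let $u:[t_0,t_1]\to\Omega$ be a solution for $f\in\mathcal C$. Let $s\in(t_0,t_1)$ satisfy $\pi_ju(t)\ne\pi_ju(s)$ for all $j$ and all $t\ne s$. Then there are fields $h^j(x)=b_j(\pi_jx)\,\mathbf e_j$ in $H$ such that the vectors
$$\partial_{h^j}\phi_f^{\,t_1-t_0}(u(t_0)),\qquad j=1,\dots,n,$$
form a basis of $\mathbb R^n$. Each $b_j$ can be supported in an arbitrarily small disc about $\pi_ju(s)$.

*Proof.* Take smooth bump functions $b_j\ge0$ with $\int_{t_0}^{t_1}b_j(\pi_ju(t))\,dt=1$. Let $S$ be the solution operator of the variational equation along $u$. By variation of constants, the $j$th vector is
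$$\int_{t_0}^{t_1}b_j(\pi_ju(t))\,S(t_1,t)\,\mathbf e_j\,dt .$$
As the support of $b_j$ shrinks to $\pi_ju(s)$, the weight concentrates at $t=s$. The vectors therefore tend to the basis $S(t_1,s)\mathbf e_j$, $j=1,\dots,n$. ∎

**Lemma 10.** Let $F(g,z)\in\mathbb R^n$ be defined near $(f,z_0)\in\mathcal C\times\mathbb R^n$, and let $h^1,\dots,h^n\in H$. Suppose that $F$, $D_zF$ and the $\partial_{h^j}F$ exist and are continuous, and that the vectors $\partial_{h^j}F(f,z_0)$ form a basis. Then there are neighbourhoods $\mathcal U$ of $f$ and $Z$ of $z_0$ such that
$$\mathcal F=\{g\in\mathcal U:\ F(g,z)=0\text{ and }\det D_zF(g,z)=0\text{ for some }z\in Z\}$$
is thin.

*Proof.* Restrict $F$ to an open neighbourhood of $(f,z_0)$ on which the $\partial_{h^j}F$ form a basis. Choose $\mathcal U\times Z$ inside it, with $\mathcal U$ closed and $Z$ compact. Then $\mathcal F$ is closed.

Fix $g\in\mathcal F$ and put $G(\lambda,z)=F(g+\sum_j\lambda_jh^j,z)$. This is a $C^1$ map on an open subset of $\mathbb R^n\times\mathbb R^n$, and $D_\lambda G$ is invertible. Its zero set is therefore a countable union of graphs $\lambda=\ell(z)$ of $C^1$ maps, with $D\ell=-(D_\lambda G)^{-1}D_zG$. If $g+\sum_j\lambda_jh^j\in\mathcal F$, then $\lambda$ is a critical value of one of the maps $\ell$. By Sard's theorem, such $\lambda$ form a null set. ∎

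**Proof of Proposition 8.** By (KS), there are three defects to consider.

*Nonhyperbolic equilibria.* For compact $K\subset\Omega$, let $\mathcal F_K$ be the closed set of fields in $\mathcal C$ with a nonhyperbolic zero in $K$. Countably many $K$ cover $\Omega$, so it suffices to show that $\mathcal F_K$ is thin.

Cutting off each coordinate function gives $h\in H$ with $h(x)=x$ near $K$. Fix $g\in\mathcal C$. Let $Y$ be the set of $(\mu,x)\in\mathbb R\times K$ such that $Dg(x)+\mu I$ has an eigenvalue with zero real part. This set is closed and has at most $n$ points over each $x$, so it is null. Its image under the $C^1$ map $(\mu,x)\mapsto(\mu,g(x)+\mu x)$ is also null. For $(\mu,\lambda)$ outside this image, $g+\mu h-\lambda\notin\mathcal F_K$.

*Nonhyperbolic periodic orbits.* Consider all triples $(f,x,T)$ such that $f\in\mathcal L$ and $x$ lies on a nonhyperbolic periodic orbit of minimal period $T$. They form a separable metrizable space. By the Lindelöf property, it suffices to show that the fields of all triples near a given triple lie in one thin set.

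Fix $(f,x,T)$ and a hyperplane $\Sigma$ through $x$ transverse to $f(x)$. Put
$$F(g,z)=\phi_g^t(y)-y,\qquad z=(t,y)\in\mathbb R\times\Sigma\cong\mathbb R^n,\qquad z_0=(T,x).$$
By Lemma 4, we can apply Lemma 9 on $[0,T]$ with $s=T/2$. Lemma 10 then gives a thin set $\mathcal F$.

Let $(g,x',T')$ be a nearby triple. Its orbit meets $\Sigma$ at a point $y$ near $x$, and $z=(T',y)\in Z$ is a zero of $F(g,\cdot)$. By Lemma 3(c), $1$ is a multiple eigenvalue of $M=D\phi_g^{T'}(y)$. Hence $M-I$ induces a singular map on $\mathbb R^n/\mathbb Rg(y)$. The range of $D_zF(g,z)$ therefore lies in the proper subspace $\mathbb Rg(y)+\operatorname{Ran}(M-I)$. Thus $g\in\mathcal F$.

*Exceptional connections.* Consider all pairs $(f,u)$ such that $f\in\mathcal L$ and $u$ is a solution along an exceptional connection. They form a subset of the separable metrizable space $\mathcal C\times C([-\infty,\infty],\mathbb R^n)$, where the second factor has the uniform norm. Again it suffices to treat the pairs near a given pair $(f,u)$.

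Let $p^\pm=u(\pm\infty)$. By Proposition 6, each $\pi_ju$ is injective on $\mathbb R$. So we can choose $s$ with $\pi_ju(s)\ne\pi_jp^\pm$ for all $j$. Choose balls $B^\pm$ about $p^\pm$ as in (S2), so small that $\pi_ju(s)\notin\pi_jB^\pm$ for all $j$. Let
$$\psi_g^-(\xi),\quad\xi\in E^u(p^-),\qquad\text{and}\qquad\psi_g^+(\eta),\quad\eta\in E^s(p^+),$$
be the resulting parametrizations of the local unstable and stable manifolds. Since the two indices agree, $z=(\xi,\eta)$ ranges over an open set of dimension $n$.

Take $T>|s|$ so large that $u(t)\in\operatorname{int}B^\pm$ for $\pm t\ge T-1$, and that $u(-T)=\psi_f^-(\xi_0)$ and $u(T)=\psi_f^+(\eta_0)$ for some $z_0=(\xi_0,\eta_0)$. Put
$$F(g,z)=\phi_g^{2T}\big(\psi_g^-(\xi)\big)-\psi_g^+(\eta).$$
Apply Lemma 9 on $[-T,T]$, with supports so small that every $h^j$ vanishes on $B^-\cup B^+$. By the characterization in (S2), adding small multiples of the $h^j$ to $g$ does not change $\psi_g^\pm$. Hence
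$$\partial_{h^j}F(g,z)=(\partial_{h^j}\phi_g^{2T})\big(\psi^-_g(\xi)\big).$$
So the hypotheses of Lemma 10 hold, and we obtain a thin set $\mathcal F$.

Let $(g,w)$ be a nearby pair. Then $w(t)\in B^\pm$ for $\pm t\ge T-1$. For small $t$, let $\xi(t)$ be the unstable component of $w(t-T)-p^-$, and let $\eta(t)$ be the stable component of $w(t+T)-p^+$. By (S2),
$$w(t-T)=\psi_g^-(\xi(t)),\qquad w(t+T)=\psi_g^+(\eta(t)).$$
So $z(t)=(\xi(t),\eta(t))$ is a $C^1$ curve of zeros of $F(g,\cdot)$ in $Z$. Its velocity is nonzero because $\dot w\ne0$. Hence $D_zF(g,z(0))$ is singular, and $g\in\mathcal F$. ∎

This completes the proof of the Theorem.

## References

[BSZM] T. Ben-Avraham, G. Sharon, Y. Zarai, M. Margaliot, *Dynamical systems with a cyclic sign variation diminishing property*, arXiv:1807.02779.

[CR] R. Czaja, C. Rocha, *Transversality in scalar reaction–diffusion equations on a circle*, J. Differential Equations 245 (2008), 692–721.

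[CZ] X. Cheng, D. Zhou, *Structural stability for the bidirectional cyclic negative feedback systems*, arXiv:2510.07702.

[CZZ] X. Cheng, Y. Zhang, D. Zhou, *Statistical behavior of systems with nested invariant cones*, arXiv:2609.14354.

[FO] G. Fusco, W. M. Oliva, *Transversality between invariant manifolds of periodic orbits for a class of monotone dynamical systems*, J. Dynam. Differential Equations 2 (1990), 1–17.

[GK] F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.

[JR] R. Joly, G. Raugel, *Generic Morse–Smale property for the parabolic equation on the circle*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 1397–1440.

[MN] J. Mallet-Paret, R. D. Nussbaum, *Tensor products, positive linear operators, and delay-differential equations*, arXiv:1210.0919.

[MS] J. Mallet-Paret, H. L. Smith, *The Poincaré–Bendixson theorem for monotone cyclic feedback systems*, J. Dynam. Differential Equations 2 (1990), 367–421.

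[P] M. M. Peixoto, *On an approximation theorem of Kupka and Smale*, J. Differential Equations 3 (1967), 214–227.

[PM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

[PS] M. Percie du Sert, *Une classe de systèmes dynamiques monotones génériquement Morse–Smale*, Ann. Fac. Sci. Toulouse Math. (6) 22 (2013), 377–419.

[S] B. Schwarz, *Totally positive differential systems*, Pacific J. Math. 32 (1970), 203–229.

[WM] E. Weiss, M. Margaliot, *A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincaré–Bendixson property*, arXiv:1902.01630.

[WZ] Y. Wang, D. Zhou, *Transversality for cyclic negative feedback systems*, arXiv:1412.1540.
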